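# Exact connectivity distribution of a single growing network with a general law of inheritance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Dorogovtsev–Mendes–Samukhin network with heritable connectivity for every density $h(c)$ of the inherited fraction such that $c\,h(c)$ has bounded variation. The limiting distribution of active nodes is given by an explicit contour integral. Its tail is $d\,q^{-\gamma}\ln(aq)$, and the possible exponents fill exactly the interval $1<\gamma<3/2$. The solution describes almost every individual network, with no mean-field replacement of the number of links. One asymptotic formula gives the numbers of nodes at all connectivities $1\le q\le t^{1-\bar c-\epsilon}$, where $t$ is the network size and the largest connectivity is $t^{1-\bar c+o(1)}$. The history of the network enters this formula only through one positive amplitude function.

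---

Preferential linking produces networks with power-law connectivity distributions [1]. A richer behavior arises when a new node also copies some of the links of an old one. In the model of Dorogovtsev, Mendes, and Samukhin [2,3], the copied fraction $c$ is random, with density $h(c)$. Those authors found the exponents of the averaged moments for any $h$. For uniform $h$ they solved the master equation and obtained the law $q^{-\sqrt2}\ln q$ for the *active* nodes, those having incoming links. Their solution uses a reduction to a hypergeometric equation. An extension to other $h$ is anticipated in Ref. [3], but is not carried out there.

The master equation describes a birth process with catastrophes. Such processes also govern duplication graphs with a fixed copying probability [4]. They are branching processes in a random environment, for which survival asymptotics and conditional limit theorems are known [5,6]. An explicit conditional limit was recently found for continuous-state branching in a Brownian environment [7]. Laws of large numbers exist for classes of independently branching particles with absorption [8].

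What is the distribution for a general law of inheritance? Does an individual network follow it, especially in the multifractal region, where $q$ grows as a power of $t$? The second question is not settled by the master equation. Active nodes form a vanishing fraction of the network, and they all interact through the total number of links.

In the present Letter we answer both questions. The Green's function is built from an infinite product of the Bernstein-gamma type [9]. The passage to a single network combines Biggins' method of complex martingales [10] with a concentration estimate which holds for all connectivities at once.

***The model.***—We start from any finite network with at least one link. The connectivity $q_j$ is the number of incoming links of node $j$. There are $N$ nodes and $Q=\sum_jq_j$ links. New links arrive at rate $m>0$ and point to $j$ with probability $q_j/Q$. New nodes arrive at rate $1$. Each chooses a uniformly random parent, draws $c$ from $h$, and copies each incoming link of the parent independently with probability $c$.

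We assume that $c\,h(c)$ has bounded variation on $(0,1)$. This includes every bounded, piecewise monotone density. For ${\rm Re}\,z>0$ put

$$\beta=1-\bar c,\qquad \mu(z)=\int_0^1c^zh(c)\,dc,\qquad \rho(z)=\beta z+\mu(z).\tag{1}$$

The moment exponent of Ref. [2] is $\tau=\rho-1$. On the real axis $\rho$ is strictly convex, and $\rho(0)=\rho(1)=1$. Let $\zeta\in(0,1)$ be its minimum point. On $[\zeta,\infty)$, $\rho'$ increases from $0$ to $\beta$. Define

$$\phi_z(w)=\frac{\rho(w)-\rho(z)}{w-z},\qquad P_z(w)=\prod_{j\ge1}\frac{\phi_z(w+j)}{\phi_z(j)},\tag{2}$$

$$\Pi_1(q)=\frac{\displaystyle\int\frac{w\,\Gamma(q-w)}{q!\,\Gamma(1-w)}F(w)\,dw}{\displaystyle\int F(w)\,dw},\qquad F(w)=\Gamma(w)\Gamma(\zeta-w)^2\Gamma(1+w-\zeta)P_\zeta(w).\tag{3}$$

The integrals run along a vertical line with $0<{\rm Re}\,w<\zeta$. We prove two statements.

**(I)** *$\Pi_1$ is a strictly positive probability distribution on $q\ge1$, and*

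$$\Pi_1(q)=d\,q^{-\gamma}\left[\ln(aq)+O(q^{-1/2}\ln q)\right],\qquad\gamma=1+\zeta,\tag{4}$$

*with $d,a$ given by Eq. (21). As $h$ varies, $\gamma$ takes all values in $(1,3/2)$ and no others.*

**(II)** *Let $n_q(t)$ be the number of nodes of connectivity $q$. With probability one there is a continuous function $U>0$ on $[\zeta,\infty)$ such that, for every $\epsilon>0$, as $t\to\infty$,*

$$\sum_{q\in I}n_q(t)=[1+o(1)]\sum_{q\in I}U(x)\,\Pi_1(q)\,q^{\zeta-x}\,\frac{t^{\rho(x)}}{\ln^{3/2}t}+O(\ln^7t),\tag{5}$$

*uniformly over all intervals $I\subset[1,t^{\beta-\epsilon}]$, including single points. Here $x=x(t,q)$ solves $\rho'(x)=\ln q/\ln t$.*

Below, $C$ and $\kappa$ are positive constants that may change from line to line. Unless indicated otherwise, estimates are uniform for $x$ in compact subsets of $[\zeta,\infty)$. Estimates for the network hold almost surely, with constants that may depend on the realization. We write $S_x=\sum_jq_j^x$, the sum being over active nodes.

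***The natural time.***—Introduce $s$ by $ds=m\,dt/(\beta Q)$. In this time each connectivity is an independent Yule process, making the step $q\to q+1$ at rate $\beta q$. Each node produces heirs at the common rate $r=\beta Q/(mN)$. We claim that, for some nonrandom $\delta>0$ and random $\Omega>0$,

$$r(s)=1+O(e^{-\delta s}),\qquad t\,e^{-s}\to\Omega.\tag{6}$$

For the proof use the time $d\sigma=dt/N$, in which $N$ is a Yule process of unit rate. Then $Ne^{-\sigma}$ has a positive limit, $N/t\to1$, and $\liminf Q/N\ge m$. The drift of a quantity means its conditional mean rate of change. We use a standard supermartingale fact [11]. If $V\ge0$ has drift at most $-\alpha V+B$, where $B\ge0$ and $\int e^{\alpha\sigma}B\,d\sigma<\infty$ almost surely, then $V=O(e^{-\alpha\sigma})$.

First take $R=S_2/Q^2$. A preferential link changes it on average by $(Q^2-S_2)/[Q^2(Q+1)^2]\le Q^{-2}$. An heir of $j$ born with $J\le q_j$ links changes it by at most $J(q_j-2S_2/Q)/(Q+J)^2$.

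Write $\mathsf E[J/(Q+J)^2]=q_j\omega_j$. Then $\omega_j=\mathsf E[c\,(Q+1+{\rm Bin}(q_j-1,c))^{-2}]$, which decreases with $q_j$ and is at least $\bar c/(4Q^2)$. Chebyshev's sum inequality gives $\sum q_j^2\omega_j\le(S_2/Q)\sum q_j\omega_j$. The drift of $R$ is therefore at most $-\bar cR/4+mN/Q^2$, and $R=O(e^{-\bar c\sigma/4})$.

Next, $X=Q/N$ has drift $m-\beta XN/(N+1)\le m$, so $X=O(e^{\epsilon\sigma})$ for each $\epsilon>0$. Its squared jumps accumulate at a mean rate at most $m/N+X^2(R+1/N)$. Hence $V=(X-m/\beta)^2$ has drift at most $-2\beta V+O(e^{-\bar c\sigma/5})$, and it decays exponentially. Since $d\sigma=r\,ds$, the difference $\sigma-s$ converges. This proves Eq. (6).

***The Green's function.***—All matrices have indices $k,q\ge1$. Let

$$(Df)(k)=k[f(k+1)-f(k)],\qquad K(k,q)=\int_0^1\binom kq c^q(1-c)^{k-q}h(c)\,dc.\tag{7}$$

Put $Y_v=e^{v\beta D}$, and define $T_v=e^{v(\beta D+K)}$ by its series in powers of $K$. The solution of the master equation of Ref. [2], started from connectivity $k$, is $T_{\ln t}(k,q)/t$. For $p>0$ we have

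$$T_v=Y_v+\int_0^vY_uKT_{v-u}\,du,\qquad\sum_qY_v(k,q)q^p\le C_pk^pe^{p\beta v}.\tag{8}$$

The inequality holds because $\Gamma(k+p)/\Gamma(k)$ is an eigenfunction of $D$ with eigenvalue $p$. Let $G_\lambda$ and $G^0_\lambda$ be the Laplace transforms of $T_v$ and $Y_v$. The exact solution is $G_{\rho(z)}(1,q)=g(z,q)$, where

$$g(z,q)=\int\frac{dw}{2\pi i}\,\frac{\Gamma(q-w)}{q!}\,E_z(w),\qquad E_z(w)=\frac{\Gamma(z-w)\Gamma(w)\Gamma(w+1)P_z(w)}{\beta\,\Gamma(z)},\tag{9}$$

and $0<{\rm Re}\,w<\min(1,{\rm Re}\,z)$.

We first check convergence. The function $\phi_z(w)$ is the average of $\rho'$ over the segment $[z,w]$, and ${\rm Re}\,\rho'(w)\ge\rho'({\rm Re}\,w)$. Thus ${\rm Re}\,\phi_z(j)\ge\phi_{{\rm Re}\,z}(1)>0$.

Since $|\mu'(w)|\le1/{\rm Re}\,w$, we have $\phi_z(w+j)=\beta+O(1/j)$ and $\phi_z'(w+j)=O(1/j^2)$, uniformly in ${\rm Im}\,w$. The $j$th factor in Eq. (2) is therefore $1+O(\min\{1/j,|w|/j^2\})$. So $P_z(w)$ is analytic for ${\rm Re}\,z>0$, ${\rm Re}\,w>-1$, and grows at most polynomially in ${\rm Im}\,w$. The gamma functions give exponential decay, and $g$ is analytic for ${\rm Re}\,z>0$.

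Now let $e_w(q)=\Gamma(q-w)/q!$, regarded as a row vector. The binomial series and direct substitution give

$$e_wK=\mu(w)e_w,\qquad e_wD=we_w+w(w+1)e_{w+1}.\tag{10}$$

Put $L(w)=[\rho(z)-\rho(w)]E_z(w)$. From $\beta P_z(w-1)=\phi_z(w)P_z(w)$ we obtain $L(w+1)=\beta w(w+1)E_z(w)$ and $L(1)=1$. Consequently,

$$g\,[\rho(z)-\beta D-K]=\int\frac{dw}{2\pi i}\,[L(w)e_w-L(w+1)e_{w+1}]=\delta_{q1},$$

because the only pole between the two contours is that of $e_w(1)$ at $w=1$.

For $\lambda=\rho(z)$ with ${\rm Re}\,\lambda>1$, this says $g=(\delta_1+gK)G^0_\lambda$. That equation has only one summable solution, since $KG^0_\lambda$ is a contraction in $\ell^1$. This proves Eq. (9) for such $z$.

The Laplace transform of a nonnegative function is singular at its abscissa of convergence [12]. The Laplace integral therefore converges and equals $g(x,q)$ for all real $x>\zeta$, and also at $x=\zeta$ by monotone convergence.

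For large $q$, move the contour to ${\rm Re}\,w={\rm Re}\,z+1/2$ and use $|\Gamma(q-w)|\le\Gamma(q-{\rm Re}\,w)$. The pole at $w=z$ gives

$$A_q(z):=q^{1+z}g(z,q)=A(z)+O(q^{-1/2}),\qquad A(z)=\frac{\Gamma(1+z)P_z(z)}{\beta}.\tag{11}$$

The estimate is locally uniform in $z$, so it may be differentiated. As $A(x)>0$, we have $g(x,q)\asymp q^{-1-x}$.

Other initial connectivities follow from the backward equation, which is a recursion in $k$:

$$G_\lambda(k,q)=\psi(\lambda,k)\,G_\lambda(1,q)-B_\lambda(k,q).\tag{12}$$

Here $(\beta D+K)\psi=\lambda\psi$ and $\psi(\lambda,1)=1$. Both $\psi$ and $B$ are polynomials in $\lambda$, and $B=0$ for $k\le q$. For bounded $\lambda$, each step of the recursion multiplies the running maximum by at most $1+C/k$, apart from the source term at $k=q$. So both are $O(k^C)$. We write $\psi_z(k)=\psi(\rho(z),k)$.

***Bounds and inversion.***—For row vectors use the norm $\|f\|=\sup_qq^{1+x}|f(q)|$, and for matrices the induced norm. We have

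$$\|T_v\|\le Ce^{\rho(x)v},\qquad\|Y_v\|\le Ce^{\beta xv},\qquad\|K\|+\|KD\|\le C.\tag{13}$$

The first bound follows from $g(x,\cdot)T_v\le e^{\rho(x)v}g(x,\cdot)$. The second follows likewise from $G^0_{\beta x}(1,q)=\Gamma(q)\Gamma(1+x)/[\beta\Gamma(q+1+x)]$.

For the third, let $H(c)=c\,h(c)$, extended by zero outside $(0,1)$. Integration by parts gives

$$qK(k,q)=-\int\mathsf P[{\rm Bin}(k,c)\ge q]\,dH(c),\qquad KD(k,q)=-\int\mathsf P[{\rm Bin}(k,c)=q-1]\,dH(c).$$

Thus $K(k,q)\le C/q$ for $q\le k$, which bounds $\|K\|$. The bound on $\|KD\|$ follows from $\sum_kk^{-1}\mathsf P[{\rm Bin}(k,c)=i]\le1/i$ for $i\ge1$; the case $q=1$ is immediate. Also $\|K(k,\cdot)\|\le Ck^x$, so Eqs. (8) and (13) yield

$$KT_v(k,q)+[T_v-Y_v](k,q)\le Ck^xq^{-1-x}e^{\rho(x)v}.\tag{14}$$

Taking $x=\zeta$ here shows that $G_\lambda(k,k)\le C_\lambda/k$ for $\lambda>\rho(\zeta)$. On the other hand, $G_\lambda(k,k)\ge1/(\lambda+\beta k)$. Since $\psi_x(k)=G_{\rho(x)}(k,k)/g(x,k)$,

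$$\psi_x(k)\ge\kappa k^x\quad(x\ge\zeta),\qquad\psi_x(k)\le C_xk^x\quad(x>\zeta).\tag{15}$$

Both $Y_v$ and $K$ preserve nonnegative nondecreasing functions. Summing Eq. (12) over all $q$ above a large threshold therefore shows that $\psi_x(k)$ is nondecreasing in $k$. In particular, $K\psi_x\le\psi_x$.

To extend Eq. (15) off the real axis, write $\psi(\lambda,k)=\psi_\zeta(k)\chi(k)$ and $\lambda_0=\rho(\zeta)$. Then

$$\beta\psi_\zeta(k+1)\,D\chi(k)=(\lambda-\lambda_0)\psi_\zeta(k)\chi(k)+\sum_jK(k,j)\psi_\zeta(j)[\chi(k)-\chi(j)].$$

By induction, $\chi$ and its increments have nonnegative coefficients as polynomials in $\lambda-\lambda_0$. Thus $|\psi(\lambda,k)|\le\psi(\lambda_0+|\lambda-\lambda_0|,k)$. For any $x'>x\ge\zeta$ there is consequently a disk around $x$ in which

$$|\psi_z(k)|+|D\psi_z(k)|\le Ck^{x'}.\tag{16}$$

We can now invert the transform. For any small fixed $y_0>0$ and all $v\ge1$,

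$$T_v(k,q)=\int_{x-iy_0}^{x+iy_0}\frac{dz}{2\pi i}\,\rho'(z)e^{\rho(z)v}\psi_z(k)g(z,q)+O\!\left(k^Cq^{-1-x}e^{[\rho(x)-\kappa]v}\right).\tag{17}$$

Indeed, the terms of $T_v$ of orders zero and one in $K$ fit into the error, by Eq. (13). The rest has transform $G^0_\lambda\sum_{n\ge2}(KG^0_\lambda)^n$. In the half-plane ${\rm Re}\,\lambda\ge\lambda_1:=\beta x+\mu(x)/2$ we have

$$\|G^0_\lambda\|\le C,\qquad\|KG^0_\lambda\|=\|K+\beta KDG^0_\lambda\|/|\lambda|\le C/|\lambda|.$$

The transform is thus analytic there for large $|\lambda|$, with norm $O(|\lambda|^{-2})$.

In ${\rm Re}\,z>x$ we have ${\rm Re}\,\rho'>0$, and $\rho(z)-\beta z$ is bounded. So $\rho$ maps this half-plane conformally onto the region to the right of the curve $\rho(x+i\mathbb R)$. Equations (9) and (12) continue $G_\lambda$ to that region, with the bound $O(k^Cq^{-1-x})$ for bounded $\lambda$.

Move the inversion contour to this curve, raising its real part to $\lambda_1$ wherever it is smaller. Because $h$ is a density, ${\rm Re}\,\rho(x+iy)\le\rho(x)-\kappa$ for $|y|\ge y_0$, and this part of the contour contributes only to the error. On the central arc, $B_\lambda$ and the two subtracted terms are analytic in $\lambda$. Their integrals can be moved to the chord, where they too fit into the error. What remains is Eq. (17).

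***Multifractality.***—For the actual network at natural time $u$, define

$$W_u(z)=e^{-\rho(z)u}\sum_j\psi_z(q_j(u)).\tag{18}$$

Its drift is $(r-1)e^{-\rho(z)u}\sum_jK\psi_z(q_j)$. For real $x\ge\zeta$, the product $W_u(x)\exp(-\int_0^u|r-1|)$ is a nonnegative supermartingale. By Eqs. (6) and (15), for each such $x$,

$$S_x(u)=O(e^{\rho(x)u}).\tag{19}$$

Take a disk as in Eq. (16). There the drift of $W_u(z)$ is $O(e^{[\rho(x')-{\rm Re}\,\rho(z)-\delta]u})$. The squared jumps accumulate at a mean rate $O(e^{[\rho(2x')-2{\rm Re}\,\rho(z)]u})$. Both exponents are negative when $x'-x$ and the disk are small, because

$$2\rho(x)-\rho(2x)=2\mu(x)-\mu(2x)\ge\mu(x)>0.$$

Viewed in the Hilbert space $L^2$ of the disk, $W_u$ is thus the sum of an absolutely convergent integral and a local martingale with finite total predictable quadratic variation. It converges almost surely.

By analyticity, $W_u\to W$ locally uniformly in a complex neighborhood of $[\zeta,\infty)$, together with all derivatives. In particular, Eq. (19) is locally uniform in $x$. Also $W'(\zeta)=0$, since $W_u$ depends on $z$ only through $\rho(z)$.

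We show next that $W(x)>0$ for all $x\ge\zeta$ simultaneously. Give each node an independent unit Poisson process of proposed births $(u,\ell)\in\mathbb R_+^2$. A proposal is accepted when $\ell\le r(u)$.

Fix an integer $n$ and an initially active node. At times $u_i\ge n$ it makes infinitely many proposals with $\ell\le1/2$ and an active heir. For each such heir, keep only one link and the links descending from it. In its family, keep only the proposals with $\ell\le1-\frac12e^{-\delta(u-u_i)}$.

The pruned families are independent and identically distributed. Their amplitudes $W^{(i)}$ exist by the argument above. Their birth rate is nonrandom, so the estimates also hold in expectation and give convergence in $L^1$. The inequality $K\psi_x\le\psi_x$ then gives $\mathsf EW^{(i)}(x)\ge e^{-1/(2\delta)}$.

By continuity, every $x$ has a neighborhood on which $W^{(1)}>0$ with positive probability. Almost surely some $W^{(i)}$ is positive on that neighborhood. By Eq. (6), for all large $n$ the pruned families are contained in the network, and then $W(x)\ge e^{-\rho(x)u_i}W^{(i)}(x)$. A countable covering of $[\zeta,\infty)$ completes the argument.

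It follows that $S_x/N\asymp t^{\tau(x)}$ for every $x>\zeta$. Thus the multifractal exponents of Ref. [2] hold in a single network.

***The connectivity distribution.***—Put $p(q)=-\partial_zg(z,q)|_{z=\zeta}$. Since $\rho'(\zeta)=0$, we have $\partial_z\ln\phi_z(w)=1/(w-\zeta)$ at $z=\zeta$. With $\Psi=\Gamma'/\Gamma$, this gives

$$\partial_z\ln E_z(w)\big|_\zeta=\Psi(\zeta-w)-\Psi(\zeta)+\Psi(1-\zeta)-\Psi(1+w-\zeta)=-\frac{\pi\sin\pi w}{\sin\pi\zeta\,\sin\pi(\zeta-w)}.$$

The reflection formula turns Eq. (9) into

$$p(q)=\frac{\Gamma(1-\zeta)}{\beta}\int\frac{dw}{2\pi i}\,\frac{w\,\Gamma(q-w)}{q!\,\Gamma(1-w)}F(w).\tag{20}$$

The kernel multiplying $F$ sums to $1$ over $q\ge1$. Hence $\Pi_1=p/\sum_qp(q)$.

We have $p\ge0$, since $g(x,q)$ decreases in $x\geq\zeta$, and $p(q)>0$ for large $q$ by Eq. (11). Differentiating the equation for $g$ gives $p\,[\rho(\zeta)-\beta D-K]=0$. So $[\rho(\zeta)+\beta q]\,p(q)\ge(pK)(q)>0$ for every $q$. Differentiating Eq. (11) gives Eq. (4), with

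$$d=\frac{\Gamma(1+\zeta)P_\zeta(\zeta)}{\Gamma(1-\zeta)\int F(w)\,dw/2\pi i},\qquad\ln a=-\frac{A'(\zeta)}{A(\zeta)}.\tag{21}$$

The inequality $1-c>\sqrt c\,\ln(1/c)$ on $(0,1)$ implies $\rho'(1/2)>0$. Therefore $1<\gamma<3/2$ for every $h$.

Conversely, take $h(c)=bc^{b-1}$ with $b>0$. Then $\zeta=\sqrt{b(b+1)}-b$, which runs through $(0,1/2)$. This proves (I).

For this family the product is explicit:

$$P_z(w)=\frac{\Gamma(w+b+1)\Gamma(1-z_*)}{\Gamma(b+1)\Gamma(w+1-z_*)},\qquad z_*=\frac{b(b+1)}{b+z}-b.$$

Barnes' first lemma [13] evaluates $\int\Gamma(w)\Gamma(w+b+1)\Gamma(\zeta-w)^2dw/2\pi i$ as $\Gamma(\zeta)^2\Gamma(\zeta+b+1)^2/\Gamma(2\zeta+b+1)$. We find

$$d=\frac{\zeta\sin\pi\zeta}{\pi}\,\frac{\Gamma(2\zeta+b+1)}{\Gamma(\zeta+b+1)},\qquad\ln a=2\Psi(1)-\Psi(1+\zeta)-\Psi(1-\zeta)-\Psi(\zeta+b+1).$$

At $b=1$ these give $\gamma=\sqrt2$, $d\approx0.174$, and $a\approx0.840$, the values reported in Ref. [2].

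We turn to a large finite network. Put $u_0=\sqrt s$ and $\bar n_q=\sum_jT_{s-u_0}(q_j(u_0),q)$. Choose $x$ by $\rho'(x)=\ln q/s$; for $q\le t^{\beta-\epsilon}$ it stays in a compact set. Insert Eq. (17) and integrate by parts:

$$\bar n_q=\frac1s\int_{x-iy_0}^{x+iy_0}\frac{dz}{2\pi i}\,e^{\rho(z)s}q^{-1-z}f(z,q)+O\!\left(q^{-1-x}e^{[\rho(x)-\kappa]s}\right),\tag{22}$$

where

$$f(z,q)=-q^{1+z}\partial_z[W_{u_0}g]=W_{u_0}A_q\ln q-\partial_z(W_{u_0}A_q).$$

The factor $S_C(u_0)=e^{O(\sqrt s)}$ has been absorbed in the error.

Both $f$ and $\partial_zf$ are $O(1+\ln q)$, and $x$ is a nondegenerate saddle point. The first term of Eq. (22) therefore equals

$$\frac{e^{\rho(x)s}q^{-1-x}}{s^{3/2}\sqrt{2\pi\rho''(x)}}\left[f(x,q)+O\!\left(\frac{1+\ln q}{\sqrt s}\right)\right].$$

For fixed $q$ we have $x\to\zeta$, and $f\to W(\zeta)q^\gamma p(q)$ because $W'(\zeta)=0$. Along any sequence with $q\to\infty$, we have $f\sim W(x)A(x)\ln q$. In both cases $f\sim W(x)A(x)q^\gamma\Pi_1(q)/d$, so this equivalence is uniform in $q$. Thus

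$$\bar n_q=[1+o(1)]\,\frac{W(x)A(x)}{d\sqrt{2\pi\rho''(x)}}\,\Pi_1(q)\,q^{\zeta-x}\,\frac{e^{\rho(x)s}}{s^{3/2}}.\tag{23}$$

The exponent $\rho(x)s-x\ln q$ is minimal at the saddle point, so its total derivative in $s$ is $\rho(x)$. Substituting $s=\ln t-\ln\Omega+o(1)$ gives the summand of Eq. (5), with

$$U(x)=\frac{W(x)A(x)\,\Omega^{-\rho(x)}}{d\sqrt{2\pi\rho''(x)}}.$$

***Self-averaging.***—It remains to compare $n_q$ with $\bar n_q$. Fix $s$ and an interval $I\subset[q_1,2q_1]$, and let $x$ be the saddle point for $q_1$. Write $n_I$ and $\bar n_I$ for the sums over $I$, and put

$$\Lambda_0=e^{\rho(x)s}\sum_{q\in I}q^{-1-x},\qquad\Lambda=\Lambda_0+s^9,\qquad\theta=s^5/\Lambda.$$

By Eq. (23), $\kappa s^{-3/2}\Lambda_0\le\bar n_I\le C\Lambda_0$. By Eq. (14), the function $\varphi_u=KT_{s-u}1_I$ satisfies $\varphi_u(k)\le C\Lambda e^{-\rho(x)u}k^x$.

As in the theory of general branching processes [14], we reveal the entire Yule trajectory of a node at once. We do so at time $u_j$, the later of $u_0$ and its birth time. This does not change the birth intensities. To each node present at time $s$ assign

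$$\Phi_j=1_I(q_j(s))+\int_{u_j}^s\varphi_u(q_j(u))\,du.$$

By Eq. (8), its conditional mean given $q_j(u_j)=k$ is $T_{s-u_j}1_I(k)$. The sum $\Sigma=\sum_j\Phi_j$ and its compensator are therefore

$$\Sigma=n_I+\int_{u_0}^s\sum_j\varphi_u(q_j(u))\,du,\qquad\hat\Sigma=\bar n_I+\int_{u_0}^sr(u)\sum_j\varphi_u(q_j(u))\,du.$$

Equations (6) and (19) give

$$\hat\Sigma=O(s\Lambda),\qquad n_I-\bar n_I=\Sigma-\hat\Sigma+O(\Lambda e^{-\delta u_0}).\tag{24}$$

Let $\hat\Sigma_2$ be the compensator of $\sum_j\Phi_j^2$. By Minkowski's inequality and Eq. (8), the integral in $\Phi_j$ has conditional second moment at most $C\Lambda^2e^{-2\rho(x)u_j}k^{2x}$. Also $\max_jq_j^x\le S_{2x}^{1/2}$. Using Eq. (19) and $2\rho(x)>\rho(2x)$, we obtain

$$\hat\Sigma_2\le2\hat\Sigma+C\Lambda^2e^{-\kappa u_0},\qquad\max_j\Phi_j\le1+C\Lambda e^{-\kappa u_0}.\tag{25}$$

The two quantities

$$e^{-\theta\hat\Sigma}\prod_j(1+\theta\Phi_j),\qquad\exp\!\left[-\theta\Sigma+\theta\hat\Sigma-\tfrac12\theta^2\hat\Sigma_2\right]$$

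have means at most $1$. For the nodes present at $u_0$, this follows from independence and the inequalities $1+y\le e^y$ and $e^{-y}\le1-y+y^2/2$ for $y\ge0$. For later births, the same inequalities give the exponential supermartingales of a marked point process. Each quantity thus exceeds $e^{s^2}$ with probability at most $e^{-s^2}$.

Restrict $s\in[n,n+1)$ to a grid of spacing $e^{-3n}$. There are $e^{O(n)}$ pairs $(s,I)$ to consider. By the Borel–Cantelli lemma, both quantities are eventually below $e^{s^2}$ for all these pairs.

Equation (25) gives $\theta\max_j\Phi_j=O(s^{-4})$ and $\theta\hat\Sigma_2=O(s^{-3}\Lambda)$. Take logarithms of the two bounds and use $\ln(1+y)\ge y(1-y)$ in the first. Together they give $|\Sigma-\hat\Sigma|=O(s^{-3}\Lambda)$, and hence

$$n_I=\bar n_I+O(s^{-3}\Lambda_0+s^6)=[1+o(1)]\,\bar n_I+O(s^6).$$

The grid eventually misses no state of the network. Indeed, in the time $t$ the events form a Poisson process, whose $n$th gap exceeds $n^{-3/2}$ for all large $n$. By Eq. (6), the gaps in $s$ therefore exceed $\kappa e^{-5s/2}$. Finally, any interval in $[1,t^{\beta-\epsilon}]$ splits into $O(\ln t)$ intervals of the type considered. This proves (II).

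***Scaling regions.***—The factor $q^{\zeta-x}t^{\rho(x)-\rho(\zeta)}$ is at most $1$, and it tends to $1$ for fixed $q$. The number of nodes with $q>t^{\beta/2}$ is at most $S_\zeta t^{-\zeta\beta/2}$, which is negligible. Dominated convergence in Eq. (5) then gives the number $N_a$ of active nodes and their distribution:

$$N_a(t)\sim U(\zeta)\frac{t^{\rho(\zeta)}}{\ln^{3/2}t},\qquad\frac{n_q(t)}{N_a(t)}\to\Pi_1(q)\quad\text{almost surely}.$$

The same argument, applied to dyadic blocks, gives $S_x\asymp N_a$ for $0\le x<\zeta$. So the multifractal spectrum of a single network is constant below the order $\zeta$.

For $\ln q=O(\sqrt{\ln t})$, expansion around $\zeta$ gives the crossover

$$\frac{n_q(t)}{N_a(t)}\sim\Pi_1(q)\exp\!\left[-\frac{\ln^2q}{2\rho''(\zeta)\ln t}\right].$$

For $q=t^\alpha$, with $\alpha=\rho'(x)$, the main term for $n_q$ is $t^{\rho(x)-(1+x)\rho'(x)+o(1)}$. This exponent decreases with $x$ and has a single zero. Up to that zero, Eq. (5) determines each individual $n_q$ with vanishing relative error. Beyond it the main term is smaller than one, and the formula is informative for intervals. For uniform $h$ the boundary is $q=t^{7/16}$.

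The upper limit $\beta$ cannot be raised. Equation (19) with large $x$ bounds the maximal connectivity by $t^{\beta+o(1)}$, and an initially active node attains this order.

With $W$ replaced by $\psi_x(k)$ and $s=\ln t$, the derivation of Eq. (23) also gives the asymptotics of the master equation. For uniform $h$ it reproduces the factor $\exp\sqrt{2\ln t\,\ln(t/q^2)}$ of Ref. [2], but supplies a prefactor missing there.

In particular, the distribution of active nodes at $q=t^\alpha$ does depend on the initial state. For uniform $h$ one has $\psi_x(2)=2\rho(x)$. The normalized distributions started from $k=2$ and $k=1$ then differ by the limiting factor $\rho(x)/\rho(\zeta)>1$.

***Conclusions.***—The law $q^{-\gamma}\ln q$ holds for the whole class of inheritance densities considered here. The exponent is fixed by the minimum of $\tau$ and is always below $3/2$, and Eq. (3) gives the distribution at every $q$. Equation (5) describes almost every realization of the interacting network, from $q=1$ through the multifractal region. We have not treated the cut-off region $q=t^{1-\bar c+o(1)}$ itself, or inheritance laws with atoms.

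---

[1] A.-L. Barabási and R. Albert, Science **286**, 509 (1999).

[2] S. N. Dorogovtsev, J. F. F. Mendes, and A. N. Samukhin, *Growing network with heritable connectivity of nodes*, cond-mat/0011077.

[3] S. N. Dorogovtsev, J. F. F. Mendes, and A. N. Samukhin, Europhys. Lett. **57**, 334 (2002).

[4] F. Hermann and P. Pfaffelhuber, ALEA **13**, 687 (2016); J. Jordan, ALEA **15**, 1431 (2018); A. D. Barbour and T. Y. Y. Lo, arXiv:2105.14227.

[5] J. Geiger, G. Kersting, and V. A. Vatutin, Ann. Inst. H. Poincaré Probab. Stat. **39**, 593 (2003); V. I. Afanasyev, C. Böinghoff, G. Kersting, and V. A. Vatutin, arXiv:1001.1672.

[6] V. Bansaye, J. C. Pardo, and C. Smadi, Electron. J. Probab. **18**, no. 106 (2013).

[7] P.-S. Li, X. Zheng, and X. Zhou, arXiv:2605.27949.

[8] M. Jonckheere and S. Saglietti, arXiv:1711.05674.

[9] P. Patie and M. Savov, arXiv:1604.05960; A. Barker and M. Savov, arXiv:1907.07966.

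[10] J. D. Biggins, Ann. Probab. **20**, 137 (1992).

[11] H. Robbins and D. Siegmund, in *Optimizing Methods in Statistics* (Academic Press, 1971), p. 233. The version used here follows by stopping $e^{\alpha\sigma}V-\int_0^\sigma e^{\alpha u}B\,du$ when the integral reaches a given level.

[12] D. V. Widder, *The Laplace Transform* (Princeton University Press, 1941), Chap. II.

[13] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed. (Cambridge University Press, 1927), Sec. 14.52.

[14] O. Nerman, Z. Wahrsch. verw. Gebiete **57**, 365 (1981).
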